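\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title{A short proof of the stability theorem for admissible cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai, Grzesik, Li and Prorok showed that, for $k\geq 4$, every $2$-connected graph of minimum degree at least $k$ other than $K_{k+1}$ and $K_{k,n-k}$ has $k$ cycle lengths in arithmetic progression with difference one or two. We give a short proof that treats all $k\geq 4$ alike. It uses only the admissible-path theorem underlying the earlier proofs and classical theorems of Menger and Tutte. We also recover their two companion statements, on all even residues and on all residues modulo $k$.
\end{abstract}

\section{Introduction}

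A large minimum degree forces a long arithmetic progression among the cycle lengths of a graph. Call a nonempty finite set of integers \emph{admissible} if it is an arithmetic progression with difference one or two, and call $k$ paths or cycles \emph{admissible} if their lengths make up an admissible set of size $k$. Gao, Huo, Liu and Ma \cite{GHLM} proved that minimum degree $k+1$ forces $k$ admissible cycles. For $2$-connected graphs, the following theorem describes what happens when the degree is lowered by one.

\begin{theorem}[Bai, Grzesik, Li and Prorok \cite{BGLP}]\label{thm:main}
Suppose that $k\geq 4$ and that $G$ is a $2$-connected graph on $n$ vertices with $\delta(G)\geq k$. If $G$ is neither $K_{k+1}$ nor $K_{k,n-k}$, then $G$ has $k$ admissible cycles.
\end{theorem}

The other two parts of their main result concern residues.

\begin{theorem}[Bai, Grzesik, Li and Prorok \cite{BGLP}]\label{thm:mod}
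Suppose that $k\geq 4$ and that $G$ is a $2$-connected graph on $n$ vertices with $\delta(G)\geq k$.
\begin{itemize}
\item[(1)] If $G$ is neither $K_{k+1}$ nor $K_{k,n-k}$, then every even integer is congruent modulo $k$ to a cycle length of $G$.
\item[(2)] If $G$ is neither $K_{k+1}$ nor bipartite, then every integer is congruent modulo $k$ to a cycle length of $G$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{BGLP} quotes \cite{GHM} for graphs with a triangle and then deals with $4$-cycles. For girth at least five, it quotes two further theorems of \cite{GHLM} when $k\geq 6$. The values $k\in\{4,5\}$ take up most of the proof. They require a degree-sum theorem from \cite{GLMX}, an analysis of the Petersen graph and its relatives, and a study of the components left by a shortest cycle.

Other proofs cover parts of the statement. Luo, Ma and Zhao \cite{LMZ} used trigonal and tetragonal subgraphs to obtain versions of Theorem \ref{thm:main} for $k\geq 7$ and of Theorem \ref{thm:mod} (1) for $k\geq 6$ that need no connectivity. In $3$-connected non-bipartite graphs, $k$ consecutive cycle lengths were found by Lin, Wang and Zhou \cite{LWZ} for $k\geq 6$ and by Li and Zhan \cite{LZ} for $k\in\{4,5\}$.

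In this paper, we prove both theorems while quoting just one result about lengths: the path theorem of \cite{GHLM}, in the form given by Chiba, Ota and Yamashita \cite{COY}. This result is also used in \cite{BGLP} and \cite{LMZ}. Applied to the ends of an edge it gives $k-1$ admissible cycles, and the problem is to gain one more.

The main saving is for girth at least five. We delete a shortest non-separating induced cycle $C$, taken odd if $G$ is not bipartite. This costs one unit of degree in an end block of what remains, and a path through that block can return to any vertex of $C$. In the bipartite case we return so that the two arcs of $C$ differ in length by four, which finishes the proof at once. In the odd case we let them differ by one. This suffices if the paths outside $C$ come in pairs whose lengths differ by two, and Lemma \ref{lem:two} supplies such paths.

The closest earlier argument for the odd case is that of Li and Zhan. The case $d=3$ of Lemma \ref{lem:two} is \cite[Lemma 4]{LZ}, and \cite[Lemma 5]{LZ} is a variant of the case $d=4$ that allows $4$-cycles and is proved through eleven claims. Here $4$-cycles can be excluded beforehand. Together with a reduction to $3$-connected graphs and the exceptional vertex permitted by \cite{COY}, this leaves one short induction for all $d$.

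Several other ideas are borrowed, and are proved again where they are needed. Contracting a neighborhood or a dense subgraph, and closing paths along a non-separating odd cycle, are methods developed in \cite{BV,Fan,LM,GHLM}. The auxiliary graph in Lemma \ref{lem:through}, the argument condensed in Lemma \ref{lem:four}, and the use of arcs differing by four come from \cite{BGLP}.

Section \ref{sec:pre} collects the tools. Theorem \ref{thm:main} is proved in Section \ref{sec:adm}, and Theorem \ref{thm:mod} in Section \ref{sec:mod}.

\section{Notations and preliminaries}\label{sec:pre}

Graphs are finite and simple, and we identify an induced subgraph with its vertex set. For a subgraph $Q$, let $N(Q)$ be the set of vertices outside $Q$ that have a neighbor in $Q$. A \emph{path through $Q$} has length at least two, two distinct ends in $N(Q)$, and all other vertices in $Q$. The \emph{inner} vertices of an end block of a connected graph are those that are not cut-vertices of the graph. A connected graph without a cut-vertex counts as its own end block.

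An \emph{interval} is a set of consecutive integers. We write $A+A'=\{a+a':a\in A,\ a'\in A'\}$, and use the following immediate fact whenever we concatenate paths:
\begin{quote}
If $A$ and $A'$ are admissible, then $A+A'$ is admissible and has at least $|A|+|A'|-1$ elements. It is an interval if $A'$ is an interval with $|A'|\geq 2$.
\end{quote}
When $t\leq 1$, the phrase ``$t$ admissible paths'' means one path.

We call $(G,x,y)$ a \emph{rooted graph}, with \emph{roots} $x\neq y$, if $G+xy$ is $2$-connected. Then either $G$ is $2$-connected, or its blocks form a chain with $x$ and $y$ inner vertices of the two end blocks. Thus no root is a cut-vertex, and each block contains exactly two vertices that are roots or cut-vertices. If $\{x,y\}$ is a vertex cut of a $2$-connected graph $G$, then deleting some but not all components of $G-\{x,y\}$ leaves a rooted graph with roots $x,y$.

Apart from Menger's theorem, we quote the following two results.

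\begin{theorem}[Chiba, Ota and Yamashita \cite{COY}]\label{thm:paths}
Let $(G,x,y)$ be a rooted graph, and let $z$ be a vertex, possibly a root, with $V(G)\neq\{x,y,z\}$. If all vertices outside $\{x,y,z\}$ have degree at least $d$, then $G$ has $d-1$ admissible $(x,y)$-paths, each of length at least two.
\end{theorem}

A cycle $C$ of $G$ is \emph{non-separating} if $G-V(C)$ is connected.

\begin{theorem}[Tutte \cite{Tutte}]\label{thm:tutte}
The non-separating induced cycles of a $3$-connected graph generate its cycle space over $\mathbb F_2$. In particular, such a cycle exists, and an odd one exists if the graph is not bipartite.
\end{theorem}

The following construction provides rooted graphs. Let $Q$ be a connected induced subgraph of a $2$-connected graph $G$, and let $(X,Y)$ be a partition of $N(Q)$ into nonempty sets. Form $Q(X,Y)$ by adding to $Q$ a vertex $x^*$, joined to the vertices with a neighbor in $X$, and a vertex $y^*$, joined to those with a neighbor in $Y$.

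Then $(Q(X,Y),x^*,y^*)$ is a rooted graph. Indeed, deleting a root leaves a connected graph, and for $v\in Q$ every component of $Q-v$ is adjacent to a root because $G-v$ is connected. Each $(x^*,y^*)$-path gives a path of the same length from $X$ to $Y$ through $Q$.

\begin{lemma}\label{lem:through}
Let $G$ be $2$-connected with $\delta(G)\geq k$, and let $Q$ be a connected induced subgraph with $|N(Q)|\geq 2$. If $\rho\geq 2$ and each vertex of $Q$ has at most $\rho$ neighbors outside $Q$, then there are $k-\rho+1$ admissible paths through $Q$, possibly with different pairs of ends.
\end{lemma}

\begin{proof}
Take any $Q(X,Y)$, and join to both roots every vertex of $Q$ that has at least two neighbors in $N(Q)$. A path between the roots still gives a path through $Q$ of the same length, because such a vertex has a choice of two neighbors, so the ends can be kept distinct. All vertices of $Q$ now have degree at least $k-\rho+2$, and Theorem \ref{thm:paths} applies.
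\end{proof}

\begin{lemma}\label{lem:block}
Let $B$ be a block of a connected graph $R$ with $|V(B)|\geq 4$. Let $u\in B$ be a vertex that is not a cut-vertex of $R$, and let $v\in R-u$. If at most one vertex of $B-\{u,v\}$ has degree less than $d$ in $B$, then $R$ has $d-1$ admissible $(u,v)$-paths.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path from $v$ to $B$. Its end $v'\in B$ is $v$ or a cut-vertex, so $v'\neq u$. Apply Theorem \ref{thm:paths} to $(B,u,v')$ and append $P$.
\end{proof}

\section{Admissible cycles}\label{sec:adm}

We consider girth three, girth four and larger girth in turn. The first lemma is due to Gao, Huo and Ma \cite{GHM}; Lemma \ref{lem:through} reduces its proof to a few lines.

\begin{lemma}\label{lem:three}
If $G\not\cong K_{k+1}$ is $2$-connected, has a triangle and satisfies $\delta(G)\geq k$, then $G$ has $k$ cycles of consecutive lengths.
\end{lemma}

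\begin{proof}
Let $K$ be a largest clique, of order $t\geq 3$. If $G=K$, then $t\geq k+2$ and we are done. Otherwise let $Q$ be a component of $G-K$. Each vertex of $Q$ has at most $t-1$ neighbors in $K$, so Lemma \ref{lem:through} gives $k-t+2$ admissible paths through $Q$. Each can be closed in $K$ by paths of lengths $1,\ldots,t-1$. This gives an interval of at least $k$ cycle lengths.
\end{proof}

\begin{lemma}\label{lem:four}
If $G\not\cong K_{k,n-k}$ is $3$-connected, has girth four and satisfies $\delta(G)\geq k$, then $G$ has $k$ admissible cycles.
\end{lemma}

\begin{proof}
Let $s\geq 2$ be largest with $K_{s,s}\subseteq G$. If $G$ contains $K_{s+1,s+1}$ with one edge $ab$ deleted, let $H$ be this subgraph. Otherwise let $H$ be a copy of $K_{s,t}$ with $t\geq s$ largest. Denote the sides of $H$ by $S$ and $T$, where $r=|S|\leq|T|$. In the first case $r=s+1\geq 3$, and we take $a\in S$ and $b\in T$. The maximality of $s$ and the absence of triangles make $H$ induced.

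\emph{Every vertex $v\notin H$ has at most $r-1$ neighbors in $H$.} If $v$ has neighbors on both sides, then these are just $a$ and $b$, and $2\leq r-1$. Suppose that $v$ has $r$ neighbors on one side. In the first case, replacing $a$ or $b$ by $v$ gives a $K_{s+1,s+1}$. In the second, we get a $K_{s,t+1}$ if that side has size $s$, and a $K_{s+1,s+1}$ with one edge deleted if it is larger. Each outcome contradicts the choice of $H$.

\emph{In $H$, two vertices on the same side are joined by paths of lengths $2,4,\ldots,2r-2$, and two adjacent vertices by paths of lengths $1,3,\ldots,2r-1$.} This is clear when $H$ is complete bipartite. Otherwise, all these paths can be found in the complete bipartite graphs $H-a$ and $H-b$, except for the path of length $2r-1$ between adjacent vertices $u\in S$ and $v\in T$. For this path, assume by symmetry that $v\neq b$. List the vertices as $u=s_1,t_1,\ldots,s_r,t_r=v$, alternating between the sides, with $t_2=b$ if $u=a$, and with $t_1=b$ and $s_r=a$ otherwise. As $r\geq 3$, the vertices $a$ and $b$ are not consecutive.

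If $G=H$, then $r\geq k+1$ because $G\not\cong K_{k,n-k}$, and the cycle lengths $4,6,\ldots,2r$ suffice. So let $Q$ be a component of $G-H$. By $3$-connectivity, $|N(Q)|\geq 3$.

Suppose that $N(Q)$ lies on one side, and put $\rho=\max\{2,r-1\}$. Any two vertices of $N(Q)$ are joined in $H$ by paths of lengths $2,4,\ldots,2\rho$; for $r=2$ this holds because their side has at least three vertices. With the $k-\rho+1$ paths of Lemma \ref{lem:through}, we get $k$ admissible cycles.

Suppose that $N(Q)$ meets both sides. If $H$ is complete bipartite, put $G'=G$. Otherwise $N(Q)$ has a vertex other than $a$ and $b$, by symmetry in $T$, and we put $G'=G-b$. In the $2$-connected graph $G'$, form $Q(X,Y)$, where $X$ and $Y$ are the sets of neighbors of $Q$ in $S$ and in $T$. A vertex of $Q$ with a neighbor in $X\cup Y$ loses at most $r-2$ from its degree in $G$. Any other vertex of $Q$ can lose only the neighbor $b$, and then $1\leq r-2$. Theorem \ref{thm:paths} therefore gives $k-r+1$ admissible paths from $X$ to $Y$ through $Q$. The ends of each are adjacent in $H$, so it can be closed by paths of lengths $1,3,\ldots,2r-1$. Again we get $k$ admissible cycles.
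\end{proof}

For larger girth we need paths in pairs whose lengths differ by two.

\begin{lemma}\label{lem:two}
Let $d\geq 3$, and let $(G,x,y)$ be a rooted graph whose non-root vertices have degree at least $d$. Suppose that $G-x$ has no triangle and, if $d\geq 4$, no $4$-cycle. Then there is an admissible set $A$ with $|A|\geq d-2$ such that $G$ has $(x,y)$-paths of all lengths in $A+\{0,2\}$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, for all $d$ together, and may assume that $xy\notin E(G)$.

Suppose that $G+xy$ has a vertex cut $\{a,b\}$. Some component $Q$ left by this cut contains neither root. By Menger's theorem we may name $a,b$ so that $G-Q$ has disjoint paths, possibly trivial, from $x$ to $a$ and from $y$ to $b$. In particular $b\neq x$, so induction applies to $Q(\{a\},\{b\})$, and we extend the resulting paths to $x$ and $y$.

We may thus assume that $G+xy$ is $3$-connected. Then $F=G-x$ is $2$-connected and, being triangle-free, has at least four vertices. Put $X=N_G(x)$, so that $y\notin X$.

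\medskip\noindent
\textbf{Case 1.} \emph{Every vertex of $F-y$ has at most one neighbor in $X$.}

The connected graph $F-y$ has a vertex of degree at least two, so not all its vertices lie in $X$. Let $Q$ be a component of $F-y-X$. Then $N(Q)\subseteq X\cup\{y\}$ and $|N(Q)|\geq 2$. Let $P$ be a shortest path in $F$ from $y$ to $N(Q)$, and let $y'$ be its end in $N(Q)$. The set $Z=N(Q)\setminus\{y'\}$ lies in $X$, and $P$ avoids $Q\cup Z$. All vertices of $Q$ keep their degrees in $Q(Z,\{y'\})$, so induction applies to this graph. Extend each resulting path from $Z$ to $y'$ by an edge to $x$ and by $P$.

\medskip\noindent
\textbf{Case 2.} \emph{For some vertex $s$ of $F-y$, the set $T=N(s)\cap X$ has at least two vertices.}

Consider a path in $F-s$ from a vertex $t\in T$ to $y$ that contains no other vertex of $T$. It can be preceded by $xt$, or by $xt'st$ with $t'\in T\setminus\{t\}$. Hence
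\begin{equation}\label{eq:enough}
\text{it suffices to find $d-2$ admissible paths of this kind.}
\end{equation}
As $F-s$ is connected, this settles $d=3$. Let $d\geq 4$.

Now $F$ has girth at least five, so each vertex of $F-T-s$ has at most one neighbor in $T\cup\{s\}$. In particular, the component $R$ of $F-T-s$ containing $y$ has at least two vertices. If $R$ has no cut-vertex, put $B=R$ and $c=y$. Otherwise let $B$ be an end block of $R$ of which $y$ is not an inner vertex, and let $c$ be its cut-vertex. Put $D=B-c$. Both $D$ and $R-D$ are connected, and $y\in R-D$.

Suppose that $D$ has a neighbor in $T$. Add to $B$ a vertex $t^*$ joined to the vertices of $D$ that have a neighbor in $T$. This gives a rooted graph with roots $t^*,c$. A vertex of $D$ has at most one neighbor in $T$ and, not being in $T$, at most one in $\{x,s\}$. Its new degree is therefore at least $d-1$. Theorem \ref{thm:paths} gives $d-2$ admissible $(t^*,c)$-paths. Extended by a fixed $(c,y)$-path in $R-D$, they yield the paths required in \eqref{eq:enough}.

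Otherwise $N_G(D)=\{x,s,c\}$, by $3$-connectivity. We go from $x$ to $s$ through $D$, and then from $s$ to $y$ in $F-D$. For the first part, form $D(\{x\},\{s\})$ in the $2$-connected graph $(G+xy)-c$. Its non-root vertices have degree at least $d-1$. By induction there are $(x,s)$-paths through $D$ of all lengths in $A_1+\{0,2\}$, where $A_1$ is admissible and $|A_1|\geq d-3$.

For the second part, $\{s,c\}$ is a vertex cut of $F$, so $(F-D,s,c)$ is a rooted graph. Its unique block $B'$ containing $s$ also contains $T$, and so has at least four vertices, as there is no triangle. Only one vertex of $B'-s$ is a root or a cut-vertex of $F-D$. Every other vertex of $B'-\{s,y\}$ has all its neighbors in $F$ inside $B'$, and there are at least $d-1\geq 3$ of them. By Lemma \ref{lem:block}, the lengths of $(s,y)$-paths in $F-D$ include an admissible set $A_2$ of size two. Take $A=A_1+A_2$.
\end{proof}

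Next we choose the cycle that closes the paths. For odd cycles, this choice is due to Fan \cite{Fan} and to Liu and Ma \cite[Lemma 5.1]{LM}.

\begin{lemma}\label{lem:cycle}
Let $G$ be $3$-connected and triangle-free with $\delta(G)\geq 4$. Then $G$ has a cycle $C$, odd if $G$ is not bipartite, such that $Q=G-V(C)$ is connected and
\begin{itemize}
\item[(1)] every vertex of $C$ has at least two neighbors in $Q$;
\item[(2)] every vertex of $Q$ that is not a cut-vertex of $Q$ has either at most one neighbor on $C$, or exactly two, at distance two along $C$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tutte}, we can take $C$ to be a shortest non-separating induced cycle, chosen among the odd ones if $G$ is not bipartite. As $C$ is induced, (1) holds.

Suppose that $v\in Q$ has at least two neighbors on $C$ and that $Q-v$ is connected. These neighbors divide $C$ into arcs of length at least two. Each arc forms an induced cycle with $v$, and this cycle is non-separating by (1). Some arc has the same parity as $C$. By minimality its length is at least $|V(C)|-2$, so there is exactly one other arc, of length two.
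\end{proof}

\begin{lemma}\label{lem:five}
If $G$ is $3$-connected, has girth at least five and satisfies $\delta(G)\geq k\geq 4$, then $G$ has $k$ admissible cycles.
\end{lemma}

\begin{proof}
Take $C$ and $Q$ from Lemma \ref{lem:cycle}, and let $B$ be an end block of $Q$. Since there is no $4$-cycle, each inner vertex of $B$ has at most one neighbor on $C$, and so has degree at least $k-1\geq 3$ in $B$. If $B\neq Q$, let $c$ be the cut-vertex of $Q$ in $B$. If $B=Q$, let $c$ be any vertex of $Q$ with a neighbor on $C$. Put $D=B-c$. By this choice and the connectivity of $G-c$, both $D$ and $Q-D$ have neighbors on $C$.

\medskip\noindent
\textbf{Case 1.} \emph{$G$ is bipartite.}

Let $C$ have length $2m\geq 6$. Take an edge $uv$ with $u\in C$ and $v\in D$. Let $w$ be at distance $m-2$ from $u$ along $C$, and let $v'$ be a neighbor of $w$ in $Q-v$. Lemma \ref{lem:block} gives $k-2\geq 2$ admissible $(v,v')$-paths in $Q$. Their lengths have difference two, as $G$ is bipartite. The two arcs of $C$ between $u$ and $w$ differ in length by four, so closing the paths along both arcs gives $k$ consecutive even lengths.

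\medskip\noindent
\textbf{Case 2.} \emph{$G$ is not bipartite.}

Let $C$ have length $2m+1$. Start at a vertex of $C$ with a neighbor in $D$, and move around $C$ in steps of $m$ edges. Stop after the first step that lands on a vertex $w$ with a neighbor in $Q-D$. Such a step exists because $m$ and $2m+1$ are coprime. The previous vertex $u$ has a neighbor $v\in D$: it is either the starting vertex, or has all its neighbors in $Q$ inside $D$.

Lemma \ref{lem:two}, applied to $(B,v,c)$ with $d=k-1$, gives $(v,c)$-paths of all lengths in $A+\{0,2\}$, where $A$ is admissible and $|A|\geq k-3$. Extend them by the edge $uv$ and by a fixed path from $c$ to $w$ whose vertices other than $w$ lie in $Q-D$. Close them along the two arcs of $C$, of lengths $m$ and $m+1$. The cycle lengths obtained form a translate of $A+\{0,1,2,3\}$, which is an interval of size at least $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
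If $G$ has a vertex cut $\{x,y\}$, apply Lemma \ref{lem:through} with $\rho=2$ to two components of $G-\{x,y\}$. Each gives $k-1$ admissible $(x,y)$-paths, and together they give $2k-3\geq k$ admissible cycles. Otherwise $G$ is $3$-connected, and Lemma \ref{lem:three}, \ref{lem:four} or \ref{lem:five} applies, according to its girth.
\end{proof}

\section{Cycles of lengths $\ell$ modulo $k$}\label{sec:mod}

Theorem \ref{thm:mod} needs a further argument only when $k$ is even and $G$ is not bipartite. The choices of arcs in the first lemma follow \cite{GHLM,LWZ}, and the parity argument in the second follows \cite{BGLP}.

\begin{lemma}\label{lem:mod3}
Let $k\geq 4$ be even. If $G$ is $3$-connected, triangle-free and not bipartite, and $\delta(G)\geq k$, then $G$ has $k$ cycles of consecutive lengths.
\end{lemma}

\begin{proof}
Take $C=c_0c_1\ldots c_{2m}c_0$ and $Q$ from Lemma \ref{lem:cycle}, and let $B$ be an end block of $Q$. Choose an inner vertex $v$ of $B$ with the largest number $j$ of neighbors on $C$. Then $j\in\{1,2\}$. The inner vertices have degree at least $k-j\geq 2$ in $B$, so the triangle-free graph $B$ has at least four vertices. Every $w\in C$ has a neighbor in $Q-v$. Hence, for every $w\in C$, Lemma \ref{lem:block} gives $k-j-1$ admissible $(v,w)$-paths of length at least two that meet $C$ only in $w$.

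If $j=2$, let the neighbors of $v$ be $c_1$ and $c_{2m}$, and take $w=c_m$. The arcs from $c_1$ to $w$ have lengths $m-1$ and $m+2$, and those from $c_{2m}$ to $w$ have lengths $m$ and $m+1$. These four consecutive lengths, together with the $k-3$ paths, give $k$ consecutive cycle lengths.

If $j=1$ and $k=4$, then Case 2 in the proof of Lemma \ref{lem:five} applies unchanged, with the same choice of $c$ and $D$, because Lemma \ref{lem:two} allows $4$-cycles when $d=3$.

If $j=1$ and $k\geq 6$, let the neighbor of $v$ be $c_1$, and take $w=c_m$. The cycle lengths include a translate of $A+\{0,3\}$, where $A$ is $\{0,1,\ldots,k-3\}$ or $\{0,2,\ldots,2k-6\}$. In the first case this sum contains $0,1,\ldots,k$. In the second it contains $2,3,\ldots,2k-5$, an interval of size $2k-6\geq k$.
\end{proof}

\begin{lemma}\label{lem:mod2}
Let $k\geq 4$ be even. If $G$ is $2$-connected and not bipartite, has a vertex cut $\{x,y\}$ and satisfies $\delta(G)\geq k$, then its cycle lengths cover all residues modulo $k$.
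\end{lemma}

\begin{proof}
Let $Q_1,Q_2$ be two components of $G-\{x,y\}$. Both $G_1=G[Q_1\cup\{x,y\}]$ and $G_2=G-Q_1$ are rooted graphs with roots $x,y$. By Lemma \ref{lem:through}, the lengths of paths through $Q_i$ include an admissible set $A_i$ of size $k-1$. If some $A_i$ is an interval, then $A_1+A_2$ is an interval of size at least $k$. So assume that both have difference two. Then each $A_i$ covers all residues of one parity.

If some $G_i$ has an odd cycle, then two disjoint paths from $\{x,y\}$ to this cycle give $(x,y)$-paths of both parities in $G_i$. With the paths through $Q_{3-i}$, they yield all residues.

Otherwise $G_1$ and $G_2$ are bipartite. Since $G$ is not, $A_1$ and $A_2$ have opposite parities, and $A_1+A_2$ covers the odd residues. The degree condition shows that $G_1$ is not a path, so it has a $2$-connected block $B$, of order at least four. All but two vertices $p,z$ of $B$ have degree at least $k$ in $B$. Take an edge $pq$ of $B$ and apply Theorem \ref{thm:paths} to $(B,p,q)$ and $z$. Closing the paths by $pq$ gives $k-1$ consecutive even cycle lengths, which cover the even residues.
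\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:mod}]
In both parts, Theorem \ref{thm:main} gives $k$ admissible cycles. Their lengths cover all residues if $k$ is odd, and the residues of all even integers if $G$ is bipartite. In the remaining case, $k$ is even and $G$ is not bipartite. Then all residues occur, by Lemma \ref{lem:mod2} if $G$ is not $3$-connected, and by Lemma \ref{lem:three} or Lemma \ref{lem:mod3} if it is.
\end{proof}

\end{document}
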